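\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\sk}{\mathsf{k}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bl}{{\boldsymbol{\lambda}}}
\newcommand{\oE}{\overline{\mathcal{E}}{}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Irr}{Irr}
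\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\quot}{quot}

\title{Wreath Macdonald positivity by torus localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bezrukavnikov and Finkelberg deduced Haiman's positivity conjecture for wreath
products from a triangularity theorem for the supports of the coinvariants of
the Procesi bundle. The known proofs of that theorem pass to Calogero--Moser
spaces and use representations of rational Cherednik algebras.

We give a proof which needs neither. Torus localization turns the defining
property of a Procesi bundle into the statement that a sum of squares equals
one, and a maximal fixed point of the support accounts for the whole sum. This
fixed point is then identified by looking at the bundle in codimension one.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Haiman \cite{H0} proved that the modified Macdonald polynomials are Schur
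positive by realizing them as characters of fibers of a vector bundle on the
Hilbert scheme of the plane, the Procesi bundle. A proof of this kind has two
halves. One has to construct the bundle, and one has to show that its fibers
obey the triangularity conditions which define the polynomials. For the wreath
products $\fS_n\ltimes(\BZ/r\BZ)^n$ the first half is due to Bezrukavnikov and
Kaledin \cite{BK}. The second half is the main theorem of Bezrukavnikov and
Finkelberg \cite{BF}.

The proof in \cite{BF} quantizes a family of quiver varieties in positive
characteristic and follows the supports of Verma modules through several
degenerations. The shortest proof known to us is Losev's \cite[\S5]{L2}, which
deforms the Procesi bundle so that its endomorphisms become a Cherednik algebra.
Both proofs also depend on a combinatorial description of the torus fixed points
in Calogero--Moser spaces, stated in \cite{G} and proved in \cite{P}. For the
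symmetric group there is a further proof by Gordon \cite{G1}, based on Hodge
modules; see also the recent approach to the $n!$ theorem in \cite{Gr}.

We show here that the second half follows directly from the formal properties of
the bundle. Nothing is deformed or quantized, and the argument is the same in
characteristic zero and in large positive characteristic.

\subsection{}\label{setup}
Let $\sk$ be $\mathbb C$, or $\overline{\mathbb F}_p$ with $p\gg0$. The torus
$T=\mathbb G_m^2$ acts on $\sk[x,y]$ so that $x,y$ have weights $q,t$. Let
$A\subset T$ be the subtorus $qt=1$, and let $\Gamma\subset A$ be the subgroup of
order $r$. Fix $n\geq1$ and an $r$-core $\kappa$. Put
$G=\Gamma_n=\fS_n\ltimes\Gamma^n$, $U=\BA^{2n}$ and
$R=\sk[U]=\sk[x_1,y_1,\dots,x_n,y_n]$. Let $\fh$ be the $G$-module spanned by
$x_1,\dots,x_n$.

To a partition $\mu$ we attach the ideal $I_\mu$ spanned by the $x^ay^b$ with
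$a\geq\mu_{b+1}$. The ideals $I_\mu$, for $\mu$ of size $m=|\kappa|+rn$ with
$r$-core $\kappa$, are the $T$-fixed points of a connected component $Y$ of
$\Hilb^m(\BA^2)^\Gamma$. There is a projective, semismall, symplectic resolution
$\pi:Y\to U/G$; see \cite[\S7.2]{H}. We write $\mu$ for the point $I_\mu$, and
order $Y^T$ by dominance. The $r$-quotient map $\quot$ is a bijection from $Y^T$
to the set of $r$-partitions $\bl$ of $n$. This set also indexes the irreducible
representations $\rho_\bl$ of $G$.

A {\em Procesi bundle} is a vector bundle $\CE$ on $Y$ with an isomorphism of
$R^G$-algebras $\End(\CE)\cong R\#G$, such that $\Ext^i(\CE,\CE)=0$ for $i>0$.
The derived equivalence of \cite{BK} is given by such a bundle
\cite[Theorem 2.3]{BK}. Its fibers are regular representations of $G$. Twisting
by a line bundle does not affect supports, so we always assume $\CE^G=\CO_Y$.
The dual $\CE^*$ is again a Procesi bundle. For $\rho\in\Irr G$ set
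$$\oE_\rho=\Hom_G\Big(\rho,\ \CE\big/\sum x_i\CE\Big),\qquad
\oE'_\rho=\Hom_G\Big(\rho,\ \CE\big/\sum y_i\CE\Big).$$

The affine symmetric group acts on partitions. Let $W_\kappa$ be the set of its
$r!$ elements $u$ with $u\kappa=\varnothing$. For $u\in W_\kappa$ the
$r$-partition $\quot(u\mu)$ is $\quot(\mu)$ with its components permuted, and for
one element $u_0$ the permutation is trivial. Each $u\in W_\kappa$ presents $Y$
as a quiver variety with dimension vector $(n,\dots,n)$, and so gives a
tautological bundle $\CT^u$ of rank $rn$; this is recalled in
subsection~\ref{quiver}. We say that $\CE$ has {\em type $u$} if
$\CE^{\Gamma_{n-1}}\cong\CT^u$ as vector bundles.

\begin{thm}\label{main}
Let $\CE$ be any Procesi bundle on $Y$.

a) There is a bijection $\varphi=\varphi_\CE:\Irr G\to Y^T$ with the following
property. The set of $T$-fixed points in $\supp\oE_\rho$ has the greatest element
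$\varphi(\rho)$, and the set of $T$-fixed points in $\supp\oE'_\rho$ has the least
element $\varphi(\rho\otimes\det\fh)$.

b) One of the bundles $\CE$, $\CE^*$ has type $u$ for some $u\in W_\kappa$. If
$\CE$ has type $u$, then $\varphi(\rho_\bl)$ is the partition $\mu$ with
$\quot(u\mu)=\bl$. In all cases
$\varphi_{\CE}(\rho)=\varphi_{\CE^*}(\rho^*\otimes\det\fh)$.
\end{thm}

The proof is completed in subsection~\ref{proof}. Abbreviate $\varphi(\rho_\bl)$
to $\bl$, and define ${}^t\bl$ by $\rho_{{}^t\bl}=\rho_\bl\otimes\det\fh$. Then a)
is the assertion of \cite[Theorem 1.1]{BF}, and b) identifies the labels and their
order with the combinatorial ones.

A point of normalization should be made explicit. The construction of \cite{BK}
involves choices, which for $n>1$ lead to $2\cdot r!$ different bundles
\cite[Theorem 1.1]{L1}. Theorem~\ref{main} covers all of them. In
\cite[\S3.2]{BF} the choices are made by presenting $Y$ as a quiver variety, that
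is, by picking $u$, and we take the bundle considered there to be normalized to
have type $u$. Haiman's labels correspond to $u=u_0$, cf.\ \cite[\S1.2]{OS}. No
other normalization is compatible with the labels, since by b) they determine the
type. We do not redo the construction of the bundles or track its choices. We
quote from \cite[Theorem 1.2]{L1} that over $\mathbb C$ a Procesi bundle of each
type exists. This fact is not used in the proof of Theorem~\ref{main}. It is used
for the following consequence, which is spelled out in Corollary~\ref{mac}.

\begin{cor}[\cite{BF}]
The wreath Macdonald polynomials of \cite[Conjecture 7.2.19]{H} exist and are
characters of bigraded $G$-modules.
\end{cor}

\subsection{Sources}
Applying Koszul complexes and torus localization to the Procesi bundle is
Haiman's idea \cite{H}. Formula \eqref{fiber} below is a known consequence of
\cite{BF}, related to baby Verma modules \cite{G0,MT}. Our derivation of it was
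suggested by the orthonormality of the normalized fixed point classes \cite{V}
and by the orthogonality of stable envelopes \cite{MO}; see \cite[\S3.1.8]{KOO}
for their relation to Verma modules. The decisive step imitates the classical
proof that a virtual character of norm one is irreducible up to sign.

Viewing $\Gamma_{n-1}$-invariants as a quiver representation goes back to
\cite{EG}. The relation between Procesi and tautological bundles was conjectured
by Haiman and proved in \cite{L1} by means of symplectic reflection algebras. We
check it along the exceptional divisors instead, in the spirit of \cite{Lo}.
Versions of Lemma~\ref{taut} appear in \cite{P,OS}, and Lemma~\ref{hook} is
Kerov's $q$-hook formula \cite{K}. Prze\'zdziecki \cite{P} derives a wreath
version of that formula from the labelling of fixed points; we argue in the
opposite direction.

\section{Localization of the Procesi bundle at the fixed points}

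\subsection{Notations}
We write $[M]$ for the class of a representation. For a representation of $A$ it
is a Laurent polynomial in $q$, and we call the exponents weights. We have
$Y^A=Y^T$, and $A$ preserves the symplectic form. So the weights of $A$ in the
cotangent space $T^*_\mu Y$ are $\pm h_1,\dots,\pm h_n$ with all $h_j>0$. Put
$$D_\mu(q)=\prod_j(1-q^{h_j}),\qquad \Lambda=\sum_i(-q)^i[\textstyle\bigwedge^i\fh].$$
For an equivariant coherent sheaf $\CF$ put
$[\CF]_\mu=\sum_i(-1)^i[\Tor_i(\CF,\sk_\mu)]$. This vanishes unless
$\mu\in\supp\CF$. The localization formula \cite{T} states that for a
$T$-equivariant vector bundle $\CF$ on $Y$ there is an equality of rational
functions of $q,t$
\begin{equation}\label{loc}
\sum_i(-1)^i[H^i(Y,\CF)]=\sum_{\mu\in Y^T}
\frac{[\CF]_\mu}{\sum_i(-1)^i[\bigwedge^iT^*_\mu Y]}.
\end{equation}
At $t=q^{-1}$ the denominator at $\mu$ becomes $D_\mu(q)D_\mu(q^{-1})$.

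Let $U_0\subset U$ be the locus where $G$ acts freely. The map $\pi$ identifies
$U_0/G$ with an open subset $Y_0\subset Y$. Let $\eta:U_0\to Y_0$ be the quotient
map.

\subsection{The equivariant structure}
Equivariance is often included in the definition of a Procesi bundle. It is
automatic, as in Vologodsky's appendix to \cite{BF}, and in our case the proof is
short.

\begin{lem}\label{equiv}
a) We have $\CE|_{Y_0}=\eta_*\CO_{U_0}$, and every endomorphism of $\CE|_{Y_0}$
extends to $Y$.

b) The natural $T$-equivariant structure on $\CE|_{Y_0}$ extends to $\CE$.
\end{lem}

\begin{proof}
a) The first claim holds because $H^0(Y,\CE)=\Hom(\CE^G,\CE)=R$. As
$U\setminus U_0$ has codimension at least two,
$\End(\CE|_{Y_0})=\sk[U_0]\#G=R\#G$.

b) Let $T_1$ be an infinitesimal neighborhood of $1\in T$. Since
$\Ext^1(\CE,\CE)=0$, the pull-backs of $\CE$ under the action and the projection
$T_1\times Y\to Y$ are isomorphic. Over $T_1\times Y_0$ such an isomorphism
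differs from the natural one by an automorphism, which extends by a). So the
natural isomorphism extends. Thus, for a $T$-stable affine open $Y'\subset Y$, the
subspace $\CE(Y')$ of the rational $T$-module $\CE(Y'\cap Y_0)$ is stable under
every $T_1$. Hence it is stable under $T$.
\end{proof}

\subsection{Lagrangian cells}
Let $Z\subset Y$ be the preimage of $\{x_1=\dots=x_n=0\}/G$. It consists of the
ideals $I$ such that $x$ is nilpotent on $\sk[x,y]/I$. Let $Z_\mu\subset Z$ be the
locus where $x$ has Jordan type $\mu$. By semicontinuity of rank,
\begin{equation}\label{dom}
\mu\in\overline{Z_\lambda}\quad\Longrightarrow\quad\mu\leq\lambda.
\end{equation}
The next lemma is standard.

\begin{lem}\label{cells}
The set $Z_\mu$ is the attracting cell of $\mu$ for the action of $A$. It is an
affine space with coordinates of weights $-h_1,\dots,-h_n$. In particular
$\dim Z=n$.
\end{lem}

\begin{proof}
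We take limits under $A$ in the direction which replaces a polynomial by its terms
of lowest weight. Functions of positive weight vanish at any point which has a
limit, so such a point lies in $Z$. Conversely, let $x$ be nilpotent of Jordan
type $\mu$ on $Q=\sk[x,y]/I$. The columns $c_0\geq c_1\geq\cdots$ of $\mu$ are the
dimensions of the cyclic $\sk[y]$-modules $x^aQ/x^{a+1}Q$. Hence $x^ay^{c_a}$ is
congruent modulo $I$ to a combination of monomials $x^{a'}y^b$ with $a'\geq a$ and
$b<c_{a'}\leq c_a$. These all have larger weight than $x^ay^{c_a}$. So the limit
of $I$ contains $I_\mu$, and equals it by comparison of colengths. The rest is the
theorem of Bia\l ynicki-Birula.
\end{proof}

\begin{lem}\label{max}
Let $\CF$ be an $A$-equivariant coherent sheaf supported in $Z$, and let $\mu$ be
maximal among the fixed points in $\supp\CF$. Then $[\CF]_\mu/D_\mu$ is a nonzero
element of $\BZ[q^{\pm1}]$.
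\end{lem}

\begin{proof}
The support is closed and $A$-stable, so it contains $\lambda$ whenever it meets
$Z_\lambda$. By \eqref{dom}, near $\mu$ it is contained in $Z_\mu$. Filtering by
the powers of the ideal of $Z_\mu$, we may replace $\CF$ by a nonzero equivariant
coherent sheaf $\CF_0$ on $Z_\mu$. The conormal weights of $Z_\mu$ are
$h_1,\dots,h_n$, so
$$[\CF]_\mu=D_\mu\sum_i(-1)^i[\Tor_i^{\sk[Z_\mu]}(\CF_0,\sk)].$$
The coordinates on $Z_\mu$ have negative weights. A minimal free resolution
therefore shows that the largest weight of $\Tor_0$ does not occur in any higher
$\Tor_i$. Thus the sum is nonzero.
\end{proof}

\subsection{Supports of the coinvariants}
Viewed on $Y\times U$, the sheaf $\CE$ is Cohen--Macaulay of dimension $2n$,
because it is locally free of finite rank over $\CO_Y$. The equations
$x_1=\dots=x_n=0$ cut out of its support a subset which is finite over $Z$, hence
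of dimension $n$. So $x_1,\dots,x_n$ is a regular sequence on $\CE$, and the
Koszul complex gives
\begin{equation}\label{koszul}
[\CE]_\mu\cdot\Lambda=\sum_\rho[\oE_\rho]_\mu\cdot[\rho].
\end{equation}
This holds $T$-equivariantly. Restricting to $A$, we define
$a_{\rho\mu}(q)=[\oE_\rho]_\mu/D_\mu\in\BQ(q)$.

\begin{lem}\label{unitary}
For $\rho,\sigma\in\Irr G$ we have
$\sum_\mu a_{\rho\mu}(q)\,a_{\sigma\mu}(q^{-1})=\delta_{\rho\sigma}$.
\end{lem}

\begin{proof}
For a finite-dimensional $G\times T$-module $M$ put $\CE(M)=(\CE\otimes M)^G$. By
the definition of a Procesi bundle,
$$R\Gamma\big(Y,\CE(M)^*\otimes\CE(N)\big)=(R\otimes M^*\otimes N)^G.$$
Apply \eqref{loc} for the virtual modules $M=[\sigma^*]\Lambda$ and
$N=[\rho^*]\Lambda$, and set $t=q^{-1}$. By \eqref{koszul} the right side of
\eqref{loc} becomes the sum in the lemma. The class $[R]$ is the inverse of
$\Lambda\cdot\sum_i(-t)^i[\bigwedge^i\fh^*]$, so it specializes to
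$(\Lambda\Lambda^*)^{-1}$. Hence the left side becomes
$\dim(\sigma\otimes\rho^*)^G$.
\end{proof}

The following proposition is the heart of the matter.

\begin{prop}\label{key}
Theorem~\ref{main}a) holds. Moreover, for $\mu=\varphi(\rho)$ we have an equality
of $G\times A$-characters
\begin{equation}\label{fiber}
[\CE]_\mu\cdot\Lambda=c_\mu\,[\rho],\qquad 0\neq c_\mu\in\BZ[q^{\pm1}].
\end{equation}
\end{prop}

\begin{proof}
For all but finitely many $q$ on the unit circle, Lemma~\ref{unitary} says that
\begin{equation}\label{squares}
\sum_\lambda|a_{\rho\lambda}(q)|^2=1.
\end{equation}
In particular $\supp\oE_\rho$ contains a fixed point. Let $\mu$ be a maximal one.
By Lemma~\ref{max}, $a_{\rho\mu}$ is a nonzero Laurent polynomial with integer
coefficients. The mean of $|a_{\rho\mu}|^2$ over the circle is the sum of the
squares of these coefficients, so it is at least $1$. Now \eqref{squares} forces
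$a_{\rho\lambda}=0$ for all $\lambda\neq\mu$.

Thus $\mu$ is the only fixed point with $[\oE_\rho]_\mu\neq0$. It follows that the
maximal fixed point of the support is unique, and so it is the greatest one. Call
it $\varphi(\rho)$. By Lemma~\ref{unitary} for $\rho\neq\sigma$, the map $\varphi$
is injective. It is bijective since $|\Irr G|=|Y^T|$, and \eqref{fiber} follows
from \eqref{koszul}.

Interchanging $x$ and $y$ transposes partitions, which reverses dominance. So the
same argument shows that $\supp\oE'_\rho$ has a least fixed point, and that this
is the only fixed point where the $A$-equivariant class of $\oE'_\rho$ is nonzero.
That class at $\mu$ is the coefficient of $[\rho]$ in $[\CE]_\mu\Lambda^*$, where
\begin{equation}\label{dual}
\Lambda^*=\sum_i(-q)^{-i}[\textstyle\bigwedge^i\fh^*]=(-q)^{-n}[\det\fh]^{-1}\Lambda.
\end{equation}
By \eqref{fiber} it is nonzero exactly for $\mu=\varphi(\rho\otimes\det\fh)$.
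\end{proof}

\begin{rem}
Dominance was used only through \eqref{dom} and its analogue for $y$. The proof
therefore also works for the geometric order of \cite{G}, generated by the closure
relations between the cells.
\end{rem}

\section{Tautological bundles and exceptional divisors}

It remains to compute $\varphi$. In this section we compare
$\CV=\CE^{\Gamma_{n-1}}$ with the tautological bundles, whose fibers are easy to
write down.

\subsection{Quiver varieties and reflection functors}\label{quiver}
For a partition $\mu$ let $B_\mu(q)$ be the $A$-character of $\sk[x,y]/I_\mu$. Put
$\beta(\mu)=\{\mu_a-a+1: a\geq1\}$. Summing over the rows of $\mu$ we get
\begin{equation}\label{beta}
\beta_\mu(q):=\sum_{b\in\beta(\mu)}q^b=\sum_{b\leq0}q^b+(q-1)B_\mu(q).
\end{equation}
The $r$-quotient $\quot(\mu)=(\mu^i)_{i\in\BZ/r}$ is defined by the condition that
$\beta(\mu^i)$ is a translate of $\{b:rb+i\in\beta(\mu)\}$.

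For $r\geq2$ let $s_i$, $i\in\BZ/r$, be the permutation of $\BZ$ which exchanges
$b$ and $b+1$ for all $b\equiv i$. The $s_i$ generate the affine symmetric group;
for $r=1$ this group is trivial. It acts on partitions by
$\beta(u\mu)=u\beta(\mu)$. The action commutes with taking cores, is transitive on
cores, and permutes the components of the quotient according to $u$ modulo $r$.
The stabilizer of $\varnothing$ is the group $\fS_r$ of permutations of
$\{1,\dots,r\}$, extended periodically. Hence $W_\kappa=\fS_ru_0$, where $u_0$ is
trivial modulo $r$.

A {\em quiver datum} is a $\BZ/r$-graded space $V$ with operators $x,y$ of degrees
$1,-1$ and with $e\in V_0$, $f\in V_0^*$, such that $[x,y]+e\otimes f=0$. A
submodule is a graded subspace stable under $x$ and $y$. For
$\theta\in\BZ^{\BZ/r}$ put $\theta(N)=\sum\theta_i\dim N_i$. The datum is
{\em $\theta$-stable} if its submodules satisfy
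$$\theta(N)>0\ \text{ when }N\neq0,\ f(N_0)=0;\qquad
\theta(V/N)<0\ \text{ when }e\in N\neq V.$$
Stability is an open condition. We only use the parameters
$$\theta^u_i=u^{-1}(i+1)-u^{-1}(i),$$
which are the conjugates of $(1,\dots,1)$. For these, the stable data of dimension
$v$ have a fine moduli space $\fM^\theta(v)$ with an $A$-equivariant tautological
bundle. The variety $Y$ is such a moduli space for $\theta=(1,\dots,1)$, with
$V=\sk[x,y]/I$.

We recall the reflection functors of \cite{M,N}; their construction is linear
algebra and works equally for $p\gg0$. Suppose $\theta^u_i>0$. Then the map
$$(x,y,e):\ qV_{i-1}\oplus q^{-1}V_{i+1}\oplus\sk^{\delta_{i0}}\longrightarrow V_i$$
is onto, and one replaces $V_i$ by its kernel. If $\theta^u_i<0$, the analogous
map in the opposite direction is injective, and one replaces $V_i$ by its
cokernel. The other $V_j$ are kept. The result is an $A$-equivariant isomorphism
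$\fM^{\theta^u}(v)\cong\fM^{\theta^{s_iu}}(v')$ over $U/G$. Composing such
isomorphisms, we present $Y$ as a moduli space of $\theta^u$-stable data for any
$u$. We denote the tautological bundle of this presentation by $\CT^u$.

\begin{lem}\label{taut}
We have $[\CT^u]_\mu=B_{u\mu}(q)$.
\end{lem}

\begin{proof}
This is clear for $u=1$. Assume it for $u$, and write $B=B_{u\mu}$ and
$\beta=\beta_{u\mu}$. Let $B_i,\beta_i$ be their parts with exponents congruent to
$i$. The reflection at $i$ adds to $B$ the quantity
$$qB_{i-1}+q^{-1}B_{i+1}+\delta_{i0}-2B_i=\beta_i-q^{-1}\beta_{i+1}.$$
In \eqref{beta} this replaces $(\beta_i,\beta_{i+1})$ by
$(q^{-1}\beta_{i+1},q\beta_i)$, which is the action of $s_i$.
\end{proof}

Now let $u\in W_\kappa$. Then $u\mu$ has empty core, so
$Y=\fM^{\theta^u}(n\delta)$ with $\delta=(1,\dots,1)$. Note that
$\theta^u(\delta)=r>0$.

A datum with $f=0$ is a $\Gamma$-equivariant $\sk[x,y]$-module with an invariant
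vector $e$. It is a direct sum of parts supported on single $\Gamma$-orbits, and
its stability can be tested on each part separately. The submodules of a part
supported on a free orbit have dimensions in $\BZ\delta$. Hence
\begin{equation}\label{free}
\text{\em a part supported on a free orbit is $\theta^u$-stable if $e$ generates it.}
\end{equation}
In particular, the ring of functions on a union of $n$ distinct free orbits, with
$e=1$, is stable. This gives an $A$-equivariant identification
\begin{equation}\label{generic}
\CT^u|_{Y_0}=(\eta_*\CO_{U_0})^{\Gamma_{n-1}}=\CV|_{Y_0}.
\end{equation}

\subsection{The Procesi bundle in codimension one}

\begin{prop}\label{type}
One of the bundles $\CE$, $\CE^*$ has type $u$ for some $u\in W_\kappa$.
\end{prop}

\begin{proof}
The bundle $\CV$ is graded by the characters of the last copy of $\Gamma$. With
$x=x_n$, $y=y_n$, $e=1\in\CE^G$ and $f=0$, it is a family of quiver data of
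dimension $n\delta$. It is enough to find $u$ such that this family is
$\theta^u$-stable at some point of each prime divisor in $Y\setminus Y_0$. Indeed,
the stable locus $Y^s$ is then open with complement of codimension at least two.
The classifying map $Y^s\to\fM^{\theta^u}(n\delta)=Y$ is the identity on $Y_0$ by
\eqref{generic}, so it is the inclusion. Thus $\CV\cong\CT^u$ on $Y^s$, and by
Hartogs' theorem on $Y$.

Since $\pi$ is semismall, each divisor in question dominates a stratum of
codimension two in $U/G$. Let $z=(z_1,\dots,z_n)\in U$ lie over such a stratum.
Its stabilizer $H$ is conjugate to $\fS_2$ or to $\Gamma$. Transversally to the
stratum, $\pi$ is the minimal resolution of $\BA^2/H$; see \cite[\S4]{BK}.

Let $I\in Y$ lie over $Gz$, and let $M=M(z)$ be the generalized eigenspace of $R$
at $z$ in the fiber $\CE|_I$. Then $\CE|_I=\operatorname{Ind}_H^GM$. We need three
facts about $M$.
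\begin{enumerate}
\item It is the regular representation of $H$. This follows by comparing
characters, since $\CE|_I$ is regular and distinct elements of $H$ are not
conjugate in $G$.
\item It is indecomposable over $R\#H$. Indeed, by \cite[Proposition 2.2]{BK} the
functor $R\Gamma(\CE\otimes-)$ is an equivalence from $D^b(\operatorname{Coh}Y)$
to $D^b(R\#G\text{-mod})$, so $\End_{R\#G}(\CE|_I)=\End(\sk_I)=\sk$.
\item The generalized eigenspace of $(x,y)$ at $z_n$ in $\CV|_I$ is
$M^{H\cap\Gamma_{n-1}}$, and the component of $e$ in it spans $M^H$. This holds
because the points of $Gz$ with last entry $z_n$ form a single
$\Gamma_{n-1}$-orbit.
\end{enumerate}
If $H\subset\Gamma_{n-1}$, the eigenspace in (3) is spanned by the component of
$e$, and \eqref{free} applies. Two cases remain.

\smallskip
{\em The stratum $z_{n-1}=z_n$, for $n\geq2$.} The fibers of $\pi$ are projective
lines, so there is just one divisor. Here $M=M^+\oplus M^-$ is the sum of the
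trivial and the sign representations. The $H$-invariant linear functions act on
$M$ by scalars, while $x_n-x_{n-1}$ and $y_n-y_{n-1}$ send $M^\pm$ to $M^\mp$. By
(2), one of these two operators is nonzero. After replacing $\CE$ by $\CE^*$ if
necessary, it is nonzero on $M^+$. Then $M^+$ generates $M$ over $\sk[x,y]$. By
(3) and \eqref{free}, $\CV|_I$ is $\theta^u$-stable for every $u\in W_\kappa$.

\smallskip
{\em The stratum $z_n=0$, for $r\geq2$.} Fix $z_1,\dots,z_{n-1}$ and let $z_n$ vary
near $0$. The pull-back of $Y$ to this slice is a neighborhood $S$ of the
exceptional fiber in the minimal resolution of $\BA^2/\Gamma$. The divisor of the
function $xy$ on $S$ is a reduced chain $C_0+C_1+\dots+C_r$. Here $C_0$ and $C_r$
are the strict transforms of the axes $y=0$ and $x=0$, and the other curves are
exceptional. Each divisor of $Y$ over our stratum contains one of
$C_1,\dots,C_{r-1}$.

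Consider the summand of the pull-back of $\CE$ to $S$ on which the first $n-1$
pairs of variables take the values $z_1,\dots,z_{n-1}$. Its fibers over the origin
are the modules $M$. It is a sum of line bundles $M_i$, $i\in\BZ/r$, arranged in a
cycle. The edge $b\in\{1,\dots,r\}$ of this cycle carries the maps
$$\xi_b:M_{b-1}\to M_b,\qquad \zeta_b:M_b\to M_{b-1}$$
given by $x$ and $y$. Their product is $xy$, so exactly one of them vanishes
identically on each $C_j$. On $C_0$ it is $\zeta_b$, and on $C_r$ it is $\xi_b$.
Hence for each edge the vanishing map changes at some node $C_{j-1}\cap C_j$, and
both maps vanish at that node. This cannot happen for two edges at the same node,
since the cycle would fall apart, contrary to (2). There are $r$ edges and $r$
nodes. So the edge $b$ changes at exactly one node $j=w(b)$, and $w$ is a
permutation. At a general point of $C_j$ we conclude that
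$$\xi_b=0\iff w(b)\leq j,\qquad \zeta_b=0\iff w(b)>j.$$

Since $W_\kappa=\fS_ru_0$, we can choose $u\in W_\kappa$ so that, for
$1\leq a,b\leq r$,
$$u^{-1}(a)<u^{-1}(b)\iff w(a)>w(b).$$
The value of $\theta^u$ on an interval $M_a\oplus\dots\oplus M_{b-1}$ with
$1\leq a<b\leq r$ is $u^{-1}(b)-u^{-1}(a)$. Consider $M$ at a general point of
$C_j$. A nonzero submodule not containing $M_0$ is a sum of intervals with
$\zeta_a=\xi_b=0$. For these $w(a)>j\geq w(b)$, so $\theta^u$ is positive. If
$M_0\subset N\neq M$, then $M/N$ is a sum of intervals with $\xi_a=\zeta_b=0$. For
these $w(a)\leq j<w(b)$, so $\theta^u(M/N)<0$, and also
$\theta^u(N)=r-\theta^u(M/N)>0$. As $M_0$ is spanned by the component of $e$, the
part $M$ is $\theta^u$-stable. Hence so is $\CV|_I$.
\end{proof}

\section{The proof of the main Theorem}

\subsection{A hook identity}
We write $\lambda^-$ (resp.\ $\bl^-$) for a partition (resp.\ an $r$-partition)
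obtained from $\lambda$ (resp.\ $\bl$) by removing one box. Let $s_\lambda(q)$
denote the value of the Schur function at $(1,q,q^2,\dots)$.

\begin{lem}\label{hook}
We have $\sum_{\lambda^-}s_{\lambda^-}(q)=(1-q)B_\lambda(q)s_\lambda(q)$.
\end{lem}

\begin{proof}
Put $g_k=s_{(k)}(q)=\prod_{i=1}^k(1-q^i)^{-1}$ for $k\geq0$, and $g_k=0$ for $k<0$.
Then $q^kg_k=g_k-g_{k-1}$ for all $k$. We may assume that $\lambda$ has
$\ell\geq1$ rows. Let $v_b$ be the column vector
$(g_{\lambda_a-a+b})_{1\leq a\leq\ell}$. The Jacobi--Trudi formula gives
$$s_\lambda=\det(v_1,v_2,\dots,v_\ell),\qquad
\sum s_{\lambda^-}=s_{\lambda/(1)}=\det(v_0,v_2,\dots,v_\ell).$$
The matrix $X=\operatorname{diag}(q^{\lambda_a-a+1})$ sends $v_b$ to
$q^{1-b}(v_b-v_{b-1})$. Therefore
$$\operatorname{tr}(X)\,s_\lambda=\sum_{b=1}^\ell\det(v_1,\dots,Xv_b,\dots,v_\ell)
=\Big(\sum_{b=1}^\ell q^{1-b}\Big)s_\lambda-s_{\lambda/(1)}.$$
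Now use \eqref{beta}.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{proof}
Part a) is Proposition~\ref{key}, and the first claim of b) is
Proposition~\ref{type}. The last claim of b) follows by dualizing \eqref{fiber}
and using \eqref{dual}.

Let $\CE$ have type $u$. Over $Y_0$, an isomorphism $\CV\cong\CT^u$ differs from
\eqref{generic} by an automorphism of $\CV|_{Y_0}$. Since $\CV$ is a direct summand
of $\CE$, this automorphism and its inverse extend to $Y$ by Lemma~\ref{equiv}a).
So \eqref{generic} itself extends to an $A$-equivariant isomorphism, and
Lemma~\ref{taut} gives $[\CV]_\mu=B_{u\mu}(q)$.

We now compute $[\CV]_\mu$ in a second way, for $\mu=\varphi(\rho_\bl)$. Our
convention is that $\rho_\bl$ is induced from the product of the Specht modules of
the $\lambda^i$, where each copy of $\Gamma$ in the $i$-th factor acts as it does
on $x^i$. Put $P=\sk[x_1,\dots,x_n]$, so that $[P]=\Lambda^{-1}$. By \eqref{fiber},
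$[\CE]_\mu=c_\mu[\rho_\bl\otimes P]$. By Frobenius reciprocity,
$(\rho_\bl\otimes P)^G$ is the tensor product over $0\leq d<r$ of the Schur
functors of shape $\lambda^{-d}$ applied to $x^d\sk[x^r]$. Its character is
$$F_\bl=\prod_{d=0}^{r-1}q^{d|\lambda^{-d}|}s_{\lambda^{-d}}(q^r).$$
Since $\CE^G=\CO_Y$, we have $c_\mu F_\bl=1$. The restriction of $\rho_\bl$ to
$\Gamma_{n-1}$ is $\bigoplus\rho_{\bl^-}$, and the variable $x_n$ contributes a
factor $(1-q)^{-1}$. Using Lemma~\ref{hook} we obtain
$$(q-1)[\CV]_\mu=-\sum_{\bl^-}\frac{F_{\bl^-}}{F_\bl}
=\sum_{d=0}^{r-1}q^{-d}(q^r-1)B_{\lambda^{-d}}(q^r).$$
Add $\sum_{b\leq0}q^b$ to both sides. By \eqref{beta} the result is
$$\beta_{u\mu}(q)=\sum_{d=0}^{r-1}q^{-d}\beta_{\lambda^{-d}}(q^r),$$
which says that $\quot(u\mu)=\bl$. \qed

\subsection{Wreath Macdonald polynomials}
The passage from supports to characters is the usual one \cite{H,BF}. Let
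$\sk=\mathbb C$, and let $\CE$ be a Procesi bundle of type $u$. Write $\rho(\lambda)$
for $\rho_{\quot(u\lambda)}$, and let $H_\mu=[\CE]_\mu$ be the
$G\times T$-character of the fiber at $\mu$. For $u=u_0$ the following conditions
are those of \cite[Conjecture 7.2.19]{H}, up to the naming of $q$ and $t$.

\begin{cor}\label{mac}
The characters $H_\mu$, $\mu\in Y^T$, form a basis of the representation ring of
$G$ over $\BQ(q,t)$. They are determined by the following properties.

a) $H_\mu\cdot\sum_i(-q)^i[\bigwedge^i\fh]$ is a combination of the
$[\rho(\lambda)]$ with $\lambda\geq\mu$.

b) $H_\mu\cdot\sum_i(-t)^{-i}[\bigwedge^i\fh]$ is a combination of the
$[\rho(\lambda)]$ with $\lambda\leq\mu$.

c) The trivial representation occurs in $H_\mu$ with coefficient $1$.
\end{cor}

\begin{proof}
By \eqref{koszul}, the coefficient of $[\rho]$ in a) is $[\oE_\rho]_\mu$. In the
same way the coefficient of $[\rho\otimes\det\fh]$ in b) is
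$(-t)^{-n}[\oE'_\rho]_\mu$. So a) and b) follow from Theorem~\ref{main}, and c)
from $\CE^G=\CO_Y$. By \eqref{fiber} the $H_\mu$ are linearly independent already
at $t=q^{-1}$. Counting dimensions, we see that the solutions of a) are spanned by
the $H_\lambda$ with $\lambda\geq\mu$, and those of b) by the $H_\lambda$ with
$\lambda\leq\mu$. Together with c) this gives uniqueness.
\end{proof}

\begin{thebibliography}{KOO}

\bibitem[BF]{BF} R.~Bezrukavnikov, M.~Finkelberg, {\em Wreath Macdonald
polynomials and the categorical McKay correspondence}, with an appendix by
V.~Vologodsky, Camb. J. Math. {\bf 2} (2014); arXiv:1208.3696.

\bibitem[BK]{BK} R.~Bezrukavnikov, D.~Kaledin, {\em McKay equivalence for
symplectic resolutions of quotient singularities}, Proc. Steklov Inst. Math.
{\bf 246} (2004); arXiv:math/0401002.

\bibitem[EG]{EG} P.~Etingof, V.~Ginzburg, {\em Symplectic reflection algebras,
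Calogero--Moser space, and deformed Harish-Chandra homomorphism}, Invent. Math.
{\bf 147} (2002).

\bibitem[G0]{G0} I.~Gordon, {\em Baby Verma modules for rational Cherednik
algebras}, Bull. London Math. Soc. {\bf 35} (2003).

\bibitem[G]{G} I.~Gordon, {\em Quiver varieties, category $\mathcal O$ for
rational Cherednik algebras, and Hecke algebras}, Int. Math. Res. Papers (2008).

\bibitem[G1]{G1} I.~Gordon, {\em Macdonald positivity via the Harish-Chandra
$D$-module}, Invent. Math. {\bf 187} (2012).

\bibitem[Gr]{Gr} S.~Griffeth, {\em The $n!$ theorem via quaternionic rotation of
Cherednik algebras}, arXiv:2611.27113.

\bibitem[H0]{H0} M.~Haiman, {\em Hilbert schemes, polygraphs and the Macdonald
positivity conjecture}, J. Amer. Math. Soc. {\bf 14} (2001).

\bibitem[H]{H} M.~Haiman, {\em Combinatorics, symmetric functions, and Hilbert
schemes}, Current Developments in Mathematics 2002, 39--111.

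\bibitem[K]{K} S.~Kerov, {\em A $q$-analog of the hook walk algorithm for random
Young tableaux}, J. Algebraic Combin. {\bf 2} (1993).

\bibitem[KOO]{KOO} Ya.~Kononov, A.~Okounkov, A.~Osinenko, {\em The 2-leg vertex in
K-theoretic DT theory}, arXiv:1905.01523.

\bibitem[Lo]{Lo} T.~Logvinenko, {\em Families of $G$-constellations over
resolutions of quotient singularities}, arXiv:math/0305194.

\bibitem[L1]{L1} I.~Losev, {\em On Procesi bundles}, Math. Ann. {\bf 359} (2014);
arXiv:1303.4617.

\bibitem[L2]{L2} I.~Losev, {\em Procesi bundles and symplectic reflection
algebras}, arXiv:1501.00643.

\bibitem[M]{M} A.~Maffei, {\em A remark on quiver varieties and Weyl groups},
Ann. Sc. Norm. Super. Pisa (5) {\bf 1} (2002).

\bibitem[MT]{MT} D.~Mathi\"a, U.~Thiel, {\em Wreath Macdonald polynomials at $q=t$
as characters of rational Cherednik algebras}, arXiv:2112.10604.

\bibitem[MO]{MO} D.~Maulik, A.~Okounkov, {\em Quantum groups and quantum
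cohomology}, Ast\'erisque {\bf 408} (2019).

\bibitem[N]{N} H.~Nakajima, {\em Reflection functors for quiver varieties and Weyl
group actions}, Math. Ann. {\bf 327} (2003).

\bibitem[OS]{OS} D.~Orr, M.~Shimozono, {\em Wreath Macdonald polynomials, a
survey}, arXiv:2308.12166.

\bibitem[P]{P} T.~Prze\'zdziecki, {\em The combinatorics of $\mathbb C^*$-fixed
points in generalized Calogero--Moser spaces and Hilbert schemes},
arXiv:1610.03920.

\bibitem[T]{T} R.~Thomason, {\em Une formule de Lefschetz en $K$-th\'eorie
\'equivariante alg\'ebrique}, Duke Math. J. {\bf 68} (1992).

\bibitem[V]{V} E.~Vasserot, {\em Sur l'anneau de cohomologie du sch\'ema de Hilbert
de $\mathbb C^2$}, C. R. Acad. Sci. Paris {\bf 332} (2001).

\end{thebibliography}

\end{document}
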